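# The Kardar-Parisi-Zhang coupling of Josephson junction arrays and its control by magnetic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Kardar-Parisi-Zhang (KPZ) coupling of a current-biased Josephson ladder in its running state. The result is of leading order in temperature, capacitance and magnetic flux, and holds to all orders in the rung Josephson energy. In the overdamped ladder at zero field the bare coupling vanishes. Thermal noise generates a positive coupling, which we obtain as an explicit series. KPZ scaling then starts at a time $t_1\propto T^{-6}$, much later than the existing estimate $T^{-2}$. A weak flux produces a coupling that survives at $T=0$ and restores $t_1\propto T^{-2}$. The onset time, the roughness amplitude and the sign of the skewness follow without fit parameters.

*Introduction.—*Extended systems that oscillate spontaneously have a soft phase mode, whose fluctuations generically belong to the KPZ class [1–4]. For the driven sine-Gordon chain, KPZ scaling was predicted by Krug and Spohn [5]. Tsitsishvili, Egger, Flensberg and Diehl [6] recently proposed observing it in a Josephson junction array (JJA) with ladder geometry. In their scenario the phase variance grows as $t^{2\beta}$, with (i) the Edwards-Wilkinson (EW) exponent $\beta=1/4$ for $t<t_1$, (ii) the KPZ exponent $1/3$ for $t_1<t<t_2$, and (iii) $\beta=1/2$ after space-time defects appear [7].

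Whether a device reaches regime (ii) depends on the KPZ coupling $\lambda$, since $t_1\propto\lambda^{-4}$ [8]. Reference [6] estimates $\lambda$ from the amplitude of a coefficient that oscillates at the Josephson frequency. Renormalization group studies of two-dimensional crystal growth show that drive, pinning and noise together generate $\lambda$ [9–11], but they are perturbative in the pinning strength.

Here we determine $\lambda$ for every bias above the critical current of a rung. The oscillating coefficient averages to zero, and $\lambda$ arises instead from noise, flux and capacitance, see Eq. (4). This corrects the onset time of Ref. [6] and shows how to shorten it by a factor $\propto T^4$. Our results are systematic asymptotic expansions. We claim no mathematical convergence theorem and report no simulations.

*Setup, model, and observables.—*We consider the ladder of Ref. [6], with leg coupling $E_J$, rung coupling $E_X$, shunt resistance $R$, and bias $I>0$ per rung. We also allow for a capacitance $C$ parallel to $R$, and for $f$ flux quanta per plaquette. Lengths are measured in lattice spacings and times in units of $t_0=\alpha^2/(RE_J)$, where $\alpha=\hbar/2e$. The gauge-invariant rung phase obeys

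$$m\,\partial_t^2\varphi+\partial_t\varphi=\partial_x^2\varphi+U(\varphi)+\xi,\qquad U(\varphi)=F-b\sin\varphi. \tag{1}$$

Here $F=\alpha I/E_J$, $b=2E_X/E_J$ and $m=RC/t_0$. The Gaussian noise has correlator $2\tilde T\delta(t-t')\delta(x-x')$, with $\tilde T=2k_BT/E_J$. The flux imposes the mean slope $\langle\partial_x\varphi\rangle=q=2\pi f$. For $m=q=0$ this is Eq. (1) of Ref. [6]. The continuum form describes the ladder for $F\ll1$.

We study the running state, $\epsilon=b/F<1$, and define

$$\omega=\sqrt{F^2-b^2},\qquad z=\frac{F-\omega}{F+\omega},\qquad g_0=\frac{F^2+b^2/2}{\omega^2}. \tag{2}$$

The observable is the bulk roughness ${\cal D}(t)=\langle\varphi^2\rangle-\langle\varphi\rangle^2$, starting from $\varphi(0,x)=qx$.

*Analytical results.—*At large scales, $\varphi$ equals $vt+qx+h(t,x)$ up to a bounded oscillating term, where $v(q)$ is the mean phase velocity. In a comoving frame, and up to a constant drift,

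$$\partial_th=\partial_x^2h+\frac\lambda2(\partial_xh)^2+\sqrt{2A}\,\zeta,\qquad A=g_0\tilde T, \tag{3}$$

with unit white noise $\zeta$. Our main result is

$$\boxed{\;\lambda=\frac{\tilde T}{\sqrt\omega}\,\Lambda(z)+(F-\omega)\left(\frac{12q^2}{\omega^2}-4m\right).\;} \tag{4}$$

Equations (3) and (4) hold at any fixed $0<\epsilon<1$, up to terms of higher order in $\tilde T$, $q^2$ and $m$. The thermal coefficient is

$$\Lambda(z)=\frac1{(1-z)^2}\sum_{k\ge1}c_kz^k, \tag{5}$$

with $c_1=9/2$, $c_2=(97-37\sqrt2)/2$ and, for $k\ge3$,

$$\begin{aligned}c_k&=48-12\sqrt2-10\,[\,e_1(k-1)+e_1(k-2)-e_2(k-2)\,],\\ e_j(k)&=\frac{(k+j)^{3/2}-k^{3/2}-j^{3/2}}{k(k+j)}.\end{aligned} \tag{6}$$

The sequence $c_k$ begins $4.5,\ 22.34,\ 29.17,\ 30.18$ and tends to $48-12\sqrt2\simeq31.03$. Since $e_2>0$ and $e_1(k)<3/(2k\sqrt{k+1})<1.1$, every $c_k$ is positive. Hence $\Lambda>0$ throughout the running state, and it grows monotonically as the bias approaches threshold. The expansion requires $mF$, $q^2F/\omega^2$ and $\tilde TF^3/\omega^{7/2}$ to be small.

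We now use the known solution of Eq. (3) for flat initial data [12–14]. At long times, $h$ fluctuates as ${\rm sgn}(\lambda)(A^2|\lambda|t/2)^{1/3}\chi$. The random variable $2^{2/3}\chi$ has the Tracy-Widom distribution of the Gaussian orthogonal ensemble, so $\chi$ has variance $0.638$ and skewness $0.293$. At short times the linear theory applies. The variances of $\varphi$ and $h$ agree once they are large, and thus

$${\cal D}(t)\simeq\begin{cases}A\sqrt{2t/\pi},&t\ll t_1,\\ 0.638\,(A^2|\lambda|t/2)^{2/3},&t\gg t_1.\end{cases} \tag{7}$$

We define $t_1$ by the intersection of the two laws:

$$t_1\simeq\frac{61}{A^2\lambda^4}. \tag{8}$$

They intersect at ${\cal D}\simeq6.2/\lambda^2$, so KPZ scaling cannot set in while the roughness is far below this value. Three consequences follow.

First, for the overdamped ladder at zero field,

$$t_1\simeq\frac{61\,\omega^2}{g_0^2\Lambda^4\,\tilde T^6}\;\xrightarrow{\ \epsilon\ll1\ }\;\frac{38\,F^2}{\epsilon^8\,\tilde T^6}. \tag{9}$$

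This replaces the estimate $t_1\propto\epsilon^{-4}T^{-2}$ in Eq. (5) of Ref. [6].

Second, at fixed small flux, $\lambda$ tends to a nonzero constant as $T\to0$. Then $t_1\propto T^{-2}$, and the KPZ window gains a factor $\propto T^{-4}$ at its lower end. Working near threshold helps further: at fixed $q^2F/\omega^2$ and $\omega\ll F$, one has $t_1\propto(\omega/F)^4\,\tilde T^{-2}$.

Third, capacitance contributes with the opposite sign. At zero field, the skewness of the phase changes sign at $\tilde T\Lambda=4m(F-\omega)\sqrt\omega$. Below this temperature, it can be reversed by applying flux.

*Theoretical interpretation.—*We begin with $m=0$. Let $\varphi_0(t)$ be the uniform noiseless solution, and set $y=\dot\varphi_0$ and $p=\dot y/y=U'(\varphi_0)$. With a suitable time origin (see End Matter),

$$y(t)=\frac{\omega^2}{F-b\cos\omega t}. \tag{10}$$

Following the Goldstone construction of Refs. [4,6], write $\varphi=\varphi_0(\psi/\omega)$. Because $y>0$, this is an invertible change of variables, and $\varphi-\psi$ is periodic in $\psi$. Equation (1) becomes, in the Stratonovich sense,

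$$\partial_t\psi=\omega+\partial_x^2\psi+\frac p\omega(\partial_x\psi)^2+\frac\omega y\,\xi, \tag{11}$$

where $p$ and $y$ are evaluated at $\psi/\omega$.

Long-wavelength modes change little during one Josephson period, so they feel only period averages of these coefficients [2]. The average of $\omega^2/y^2$ is $g_0$, the factor familiar from the linewidth of a single junction [15]. This gives $A$. The average of $p=d\ln y/dt$ is exactly zero, because $y$ is periodic. The bare KPZ coupling therefore vanishes, for any current-phase relation. The estimate in Ref. [6] uses the amplitude of $p$ where its mean is needed.

To find the coupling that remains, we use the standard identity $\lambda=\partial_q^2v$ [16]. Without noise, the sloped state is a traveling wave $\varphi=\Phi(t+sx)$ with $s=q/v$. As is well known for sine-Gordon waves [17], its profile solves a single-junction equation:

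$$M\Phi''+\Phi'=U(\Phi),\qquad M=m-s^2. \tag{12}$$

A slope thus acts as a negative capacitance. The reflection $\Phi(\tau)\to\pi-\Phi(-\tau)$ reverses $M$ and preserves $v$, so $v$ is even in $M$. Expanding to second order (see End Matter) gives

$$v=\omega+\omega^2(F-\omega)\left(m-\frac{q^2}{\omega^2}\right)^2+\dots \tag{13}$$

Two derivatives with respect to $q$ yield the flux and capacitance terms of Eq. (4).

For $m=0$, the dispersion (13) starts at $q^4$. Thermal fluctuations with wavelengths near $\omega^{-1/2}$ add a $q^2$ term of order $\tilde T$. These modes relax on the scale of one period, so their time dependence cannot be averaged in advance. In the End Matter we retain it exactly and obtain Eq. (5).

The reduction to Eq. (3) is controlled by a separation of scales. As $\tilde T\to0$, the scales $\omega^{-1}$ and $\omega^{-1/2}$ stay fixed, while $t_1$ and the crossover length $\ell_1\sim1/(A\lambda^2)$ diverge. Slope fluctuations on the scale $\ell_1$ are of order $\sqrt{A/\ell_1}\sim A|\lambda|$. Cubic and higher powers of the slope are therefore smaller than the KPZ term by at least a factor of order $A$.

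We finally turn to regime (iii). Reference [6] attributes it to an effective force that pins the period-averaged offset $\varphi-\varphi_0$ to multiples of $2\pi$. Equation (1) has no such pinning. The function $\varphi_0(t+t')$ is an exact noiseless solution for every $t'$, and its mean offset $\omega t'$ is arbitrary.

Stable $2\pi$ steps do exist in the lattice model simulated in Ref. [6], whose leg current is $\sin(\varphi_{n+1}-\varphi_n)$. They are phase slips of the leg junctions. For $b\to0$, that model is an equilibrium XY chain in the frame $\varphi-Ft$, and slips occur at a rate $\propto e^{-2/\tilde T}=e^{-E_J/k_BT}$. We have not calculated the barrier at finite $b$, and we adopt the activated form of $t_2$ from Refs. [6,7]. Since $t_1$ grows only as a power of $1/T$, a sufficiently long and cold ladder has a KPZ window.

*Discussion.—*The length of the ladder is a serious constraint. With $N$ rungs, the uniform mode diffuses and contributes $2At/N$ to the variance. This overtakes the EW law at $t_N=N^2/2\pi$ and produces $\beta=1/2$ without any defects. Observing KPZ scaling therefore requires $N\gg\sqrt{2\pi t_1}$.

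The widest KPZ window reported in Ref. [6], from $10\,\mu$s to $1\,$ms, was obtained for $F=0.2054$, $b=0.2$, $\tilde T=8.6\times10^{-5}$, $t_0=34\,$ns and $N=256$. For these values we find $A\simeq2.4\times10^{-3}$ and $\lambda\simeq0.09$, so the onset time is about $5\times10^3\,$s. Even $|\lambda|=1$ would give $0.35\,$s. In contrast, $t_N$ corresponds to $0.35\,$ms, which lies inside the reported window. We therefore suggest that the exponent fitted there reflects the finite-size crossover from $1/4$ to $1/2$. We have not reanalyzed the data, but varying $N$ would test this. Such a test needs a small time step $\delta t$, since the explicit Euler method acts as an inertia $m=\delta t/2$.

For a more favorable operating point, take $b=0.2$, $F=0.25$ and $\tilde T=0.01$. This corresponds to $T\simeq0.12\,$K for $E_J=2\,$meV. With $t_0=34\,$ns, the leading-order formulas give:

| Flux $f$ | $\lambda$ | Onset time | $\sqrt{2\pi t_1}$ (rungs) |
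|---|---|---|---|
| $0$ | $0.14$ | $4\,$s | $2.6\times10^4$ |
| $0.015$ | $0.62$ | $10\,$ms | $1.4\times10^3$ |

Here a flux of $1.5\%$ of a flux quantum advances the onset by more than two decades. A closed ring is the natural geometry, because at $q\neq0$ disturbances from open ends drift inward with speed $|\partial_qv|$. The dc voltage $V=\alpha v/t_0$ provides an independent measurement of the coupling, $\lambda=(t_0/4\pi^2\alpha)\,\partial_f^2V$.

Equation (13) also holds for a two-dimensional bilayer in a parallel field. At $T\to0$, the couplings along and across the slope are $4(F-\omega)(3q^2/\omega^2-m)$ and $4(F-\omega)(q^2/\omega^2-m)$. They have opposite signs for $m\omega^2/3<q^2<m\omega^2$. The field can thus switch between the isotropic KPZ class and Wolf's anisotropic class [18], although the crossover lengths in two dimensions are exponentially large at weak coupling.

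## End Matter

We derive Eqs. (10), (13) and (5) in turn, and then check Eq. (5) in two limits. An overbar denotes a period average.

First, consider the noiseless problem. Using $U''=F-U$ and $U'^2=-\omega^2+2FU-U^2$, one finds that $1/y$ obeys $d^2(1/y)/dt^2=F-\omega^2/y$. Its extrema are $1/(F\pm b)$, which gives Eq. (10).

For Eq. (12), regard $Y=\Phi'$ as a function of $\Phi$. Then $MY\,dY/d\Phi+Y=U$, and iteration gives

$$Y=U-MUU'+M^2(U^2U')'+O(M^3). \tag{A1}$$

In the period $\oint d\Phi/Y$, the first-order term is $M\oint U'/U=0$. The second-order term is

$$M^2\oint\left[\frac{U'^2}U-\frac{(U^2U')'}{U^2}\right]d\Phi=-M^2\oint\frac{U'^2}U\,d\Phi=-2\pi(F-\omega)M^2. \tag{A2}$$

We integrated by parts and used $\oint d\Phi/U=2\pi/\omega$. Thus $1/v=1/\omega-(F-\omega)M^2+O(M^4)$, which is Eq. (13).

The same result holds on the lattice with a sinusoidal leg current. The additional terms in Eq. (12) are then of order $q^4$. A term $K(\tau)$ shifts the frequency at first order by $\omega\,\overline{K/y}$. This vanishes, because the difference of adjacent leg currents evaluated on $\varphi_0$ is odd in $\tau$, while $y$ is even.

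Second, we compute the term of order $\tilde Tq^2$ in $v$ at $m=0$. Rescaling time by $\omega$ and length by $\sqrt\omega$ leaves $\lambda$ unchanged and replaces $(F,b,\tilde T)$ by $(F/\omega,\,b/\omega,\,\tilde T/\sqrt\omega)$. We may therefore set $\omega=1$, so that $s=q+O(q^5)$.

Write $\varphi=\Phi(\tau)+Y(\tau)(\theta_1+\theta_2+\dots)$, with $\tau=t+sx$ and $\theta_k=O(\tilde T^{k/2})$. Define $P=\partial_\tau\ln Y$ and $a(\tau)=U'(\Phi(\tau))$. Since $Y$ solves the linearized noiseless equation, Eq. (1) gives

$${\cal L}\theta_1=\frac\xi Y,\qquad{\cal L}\theta_2=\frac12a'\theta_1^2,\qquad{\cal L}=\partial_t-\partial_x^2-2sP\,\partial_x. \tag{A3}$$

Let $S(\tau,r)=\langle\theta_1(t,x+r/2)\,\theta_1(t,x-r/2)\rangle$. At long times, $S$ is periodic in $\tau$ up to a slowly growing additive constant. The mean $\langle\theta_2\rangle$ drifts at the rate $\delta v/v$, where $\delta v$ is the velocity shift we seek.

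On functions of $\tau$, the adjoint of ${\cal L}$ has a periodic null vector $W$. It obeys $[(1-2s^2P)W]'+s^2W''=0$, so $W=1+2s^2p+O(s^4)$, normalized to $\overline W=1$. Projecting the equation for $\theta_2$ onto $W$ yields

$$\delta v=\tfrac12\,\overline{W\,a'\,S(\tau,0)}+O(s^4). \tag{A4}$$

Differentiating Eq. (12) twice shows that ${\cal L}P=a'$, and hence $\overline{Wa'}=0$. The additive constant in $S$ therefore drops out, and the result is infrared finite.

The equation for $S$ follows from Eq. (A3). Derivatives at the two points act as $(s/2)\partial_\tau\pm\partial_r$, and $P$ is evaluated at $\tau\pm sr/2$. To order $s^2$,

$$\partial_\tau S=2\partial_r^2S+\frac{2\tilde T}{Y^2}\delta(r)+s^2\left[\tfrac12\partial_\tau^2S+2p\,\partial_\tau S+2p'r\,\partial_rS\right]. \tag{A5}$$

Introduce $\sigma$ by $\Phi(\tau)=\varphi_0(\sigma)$. Then $a=p(\sigma)$, and Eq. (A1) gives $d\sigma/d\tau=1+s^2p$. With $g=1/y^2$ and $g'=-2pg$, we also have $Y^{-2}=g+s^2g'$. Setting $S=S^{(0)}+s^2S^{(2)}$, we obtain

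$$\begin{aligned}(\partial_\sigma-2\partial_r^2)S^{(0)}&=2\tilde Tg\,\delta(r),\\ (\partial_\sigma-2\partial_r^2)S^{(2)}&=2\tilde Tg'\delta(r)+\tfrac12\partial_\sigma^2S^{(0)}+(p\,\partial_\sigma+2p'r\,\partial_r)S^{(0)}.\end{aligned} \tag{A6}$$

In Eq. (A4), $a'd\tau=p'd\sigma$. Taking two derivatives with respect to $s$ and integrating by parts once gives

$$\tilde T\Lambda=\overline{p'\,S^{(2)}(\sigma,0)}-\overline{p^2\,\partial_\sigma S^{(0)}(\sigma,0)}. \tag{A7}$$

We solve Eq. (A6) in harmonics $e^{in\sigma}$. With $\rho=\sqrt z$, Eq. (10) reads $1/y=|1-\rho e^{i\sigma}|^2/(1-z)$. Hence $p_n=i\,{\rm sgn}(n)\rho^{|n|}$, and $g$ has only five harmonics:

$$(g_0,\ g_{\pm1},\ g_{\pm2})=\frac{\big(1+4z+z^2,\ -2\rho(1+z),\ z\big)}{(1-z)^2}. \tag{A8}$$

Let $\kappa_n=\sqrt{|n|}\,(1+i\,{\rm sgn}\,n)/2$, so that $2\kappa_n^2=in$. The Green function of $in-2\partial_r^2$ is $e^{-\kappa_n|r|}/4\kappa_n$. Thus

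$$S^{(0)}_j(r)=\tilde Tg_j\,\frac{e^{-\kappa_j|r|}}{2\kappa_j}. \tag{A9}$$

For $j=0$ this is understood as $-\tilde Tg_0|r|/2$, up to the irrelevant constant.

Equation (A7) needs $S_n^{(2)}(0)$ only for $n\ne0$. The first two sources in Eq. (A6) contribute $\tilde Tg_n\kappa_n$ and $\tilde Tg_n\kappa_n/4$. The third source has harmonics

$$\tilde T\sum_jp_{n-j}\,g_j\,[\kappa_j-i(n-j)|r|]\,e^{-\kappa_j|r|}.$$

Integrating it against the Green function, with $i(n-j)=2(\kappa_n^2-\kappa_j^2)$, gives

$$\tilde T\sum_jp_{n-j}\,g_j\left[\frac3{2\kappa_n}-\frac5{2(\kappa_n+\kappa_j)}\right].$$

The identity $pg=-g'/2$ implies $\sum_jp_{n-j}g_j=-\kappa_n^2g_n$. The three contributions therefore add up to

$$S_n^{(2)}(0)=-\tilde T\left[\frac{g_n\kappa_n}4+\frac52\sum_j\frac{p_{n-j}\,g_j}{\kappa_n+\kappa_j}\right]. \tag{A10}$$

Inserting this into Eq. (A7), we find

$$\Lambda=\sum_{j=-2}^2g_j\left\{\frac{|j|\rho^{|j|}\kappa_j}4+\sum_{n\ne0,j}p_{-n}p_{n-j}\left[\frac{5\kappa_n^2}{\kappa_n+\kappa_j}-\kappa_j\right]\right\}. \tag{A11}$$

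The terms $(n,j)$ and $(-n,-j)$ are complex conjugates. The $j=0$ terms sum to $5g_0\sum_{k\ge1}\sqrt k\,z^k$. For $j=1,2$, the indices $n=-k$ and $n=k+j$ with $k\ge1$ both carry the weight $\rho^jz^k$. Their square brackets, together with the conjugates, add up to

$$\begin{aligned}H_j(k)&=\frac{5k(\sqrt k-\sqrt j)}{k+j}+\frac{5(k+j)(\sqrt{k+j}-\sqrt j)}k-2\sqrt j\\ &=5\sqrt k+5\sqrt{k+j}-12\sqrt j+5j\,e_j(k).\end{aligned}$$

The only remaining pair is $(n,j)=\pm(1,2)$, which contributes $g_2z(5-4\sqrt2)$. Including the first term in braces, and with all sums over $k\ge1$,

$$\begin{aligned}(1-z)^2\Lambda={}&5(1+4z+z^2)\sum_k\sqrt k\,z^k-2z(1+z)\Big[\frac14+\sum_kH_1(k)z^k\Big]\\ &+z^2\Big[5-\frac7{\sqrt2}+\sum_kH_2(k)z^k\Big].\end{aligned} \tag{A12}$$

The coefficients of $z$ and $z^2$ are $c_1$ and $c_2$. In the coefficient of $z^k$ with $k\ge3$, the explicit terms $\sqrt k$, $\sqrt{k-1}$ and $\sqrt{k-2}$ cancel, leaving Eq. (6).

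Finally, we check both ends of the range $0<z<1$. For weak pinning, direct second-order perturbation theory in $b$ gives

$$v(q)=F-\frac{b^2}2\int_0^\infty\!dt\int\!dx\;G(t,x)\,e^{-B(t,x)/2}\sin(Ft+qx). \tag{A13}$$

This is Eq. (3.5) of Ref. [11], written in one dimension and with a slope. Here $G$ is the heat kernel of variance $2t$, and $B(t,x)=\tilde T\int dx'\,G(t,x')\,|x+x'|$ is the mean squared increment of the free field.

At $\tilde T=0$, the curvature $\partial_q^2v(0)$ is proportional to $\int_0^\infty t\sin(Ft)\,dt$, which vanishes with the usual convergence factor. At first order in $\tilde T$ we need

$$\int dx\,x^2GB=\frac{3\tilde T(2t)^{3/2}}{\sqrt\pi},\qquad\int_0^\infty t^{3/2}\sin(Ft)\,dt=-\frac{3\sqrt\pi}{4\sqrt2\,F^{5/2}}.$$

The result is $\lambda=9\epsilon^2\tilde T/(8\sqrt F)$. Since $z\simeq\epsilon^2/4$, this reproduces $c_1=9/2$.

Near threshold there is a heuristic check. The phase advances in short bursts at $\sigma=0$, and these bursts produce the term $Fs^4$ in Eq. (13). Replacing $s$ by $s+\partial_x\theta_1$ during a burst suggests $\lambda\simeq12F\langle(\partial_x\theta_1)^2\rangle$, with $F\simeq2/(1-z)$. From Eq. (A9), the regular part of this variance at $\sigma=0$ is

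$$-\frac{\tilde T}2\sum_jg_j\kappa_j\simeq\frac{(4-\sqrt2)\,\tilde T}{2(1-z)^2}.$$

This gives $\Lambda\simeq(48-12\sqrt2)/(1-z)^3$, in agreement with the large-$k$ limit of Eq. (6).
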